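\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pr}{pr}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\baire}{{}^\omega\omega}
\newcommand{\comp}{\parallel}
\newcommand{\conc}{{}^\frown}
\newcommand{\res}{\mathord{\upharpoonright}}

\title{Ranked Forcing, $Q_\alpha$-Sets and the Length of the Rectangle Hierarchy}
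\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer six questions of A. Miller on the length of Borel hierarchies. It is consistent that $Q_\alpha$-sets of every order $2\le\alpha<\omega_1$ exist in every uncountable size below the continuum, and that there are coanalytic sets of every order. For each countable limit ordinal $\lambda$, it is consistent with $2^\omega=\omega_2$ that the abstract rectangles generate all subsets of the plane in exactly $\lambda$ steps. In this model there is a $Q_\lambda$-set of size $\omega_1$, but no $Q_\beta$-set for any $\beta<\lambda$. Finally, the hierarchy over cubes can be longer than the hierarchy over rectangles. All of these results come from one family of rank functions on an iteration of $\alpha$-forcing whose underlying points are generic.
\end{abstract}

\subjclass[2020]{Primary: 03E15; Secondary: 03E35, 28A05, 54H05}
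\keywords{Borel hierarchy, ranked forcing, $\alpha$-forcing, $Q$-set, abstract rectangles}

\maketitle

\section{Introduction}

On the Baire space, new Borel sets appear at every countable level. On a subspace $X$ the hierarchy may stop much earlier, and the level at which it stops is called the \emph{order} of $X$. The extreme case occurs when all subsets of $X$ are relatively Borel. An uncountable space with this property and of order $\alpha$ is a \emph{$Q_\alpha$-set}. For $\alpha=2$ these are the $Q$-sets familiar from the normal Moore space problem.

A closely related hierarchy comes from Ulam's question whether every subset of the plane lies in the $\sigma$-algebra generated by the \emph{abstract rectangles} $A\times B$, where $A$ and $B$ are arbitrary. Under the continuum hypothesis or Martin's axiom, two steps produce every set \cite{Ku68,Ra69}. Whenever every set is produced, this happens at a fixed countable level \cite{BBM74}.

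Miller \cite{Mi79} introduced $\alpha$-forcing to control both hierarchies. He showed that any countable successor ordinal $\alpha\ge2$ can be the order of a $Q_\alpha$-set of size $\omega_1$, and can be the length of the rectangle hierarchy on $\omega_2\times\omega_2$. To obtain $Q_\alpha$-sets of several orders at once, or of limit order, he let the size of the set grow with $\alpha$. He left the following questions, which we take from the end of \cite{Mi79} and from \cite[Section~7]{Mi93}; see also the survey \cite{Mi16}.
\begin{enumerate}[label=(Q\arabic*)]
\item If $X$ is a $Q_\alpha$-set, $Y$ is a $Q_\beta$-set and $2\le\alpha<\beta$, must $|X|<|Y|$?
\item Can a $Q_\omega$-set have size $\omega_1$?
\item Is it consistent that for every countable $\alpha\geq 1$ there is a coanalytic set of order $\alpha$?
\item If there is a $Q_\omega$-set, must there be a $Q_n$-set for some $n<\omega$?
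\item If the rectangles generate all subsets of $\omega_2\times\omega_2$ in $\omega$ steps, do finitely many steps suffice?
\item Can the hierarchy over cubes in $\mathbb R^3$ behave differently from the hierarchy over rectangles in $\mathbb R^2$?
\end{enumerate}

Lower bounds in this area are proved by \emph{ranked forcing}. One shows that a Borel statement of low complexity is always forced by a condition of low rank. Such a condition is too weak to decide a suitably chosen generic bit, so the bit can be switched while the statement stays true. Chapman \cite{Ch26} recently carried this method over to the generalized Baire space and organized it into a preservation theorem, applied to rank functions that depend on a parameter called a \emph{locus}. In his models, too, the order of a space is determined by its size, and limit orders below the maximal one are obtained only for spaces of singular size.

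We follow Chapman's scheme in the classical setting, with two changes. First, the points of our spaces are added by the forcing itself, so that a condition knows only finitely many of their digits. A promise about a point outside the locus can then be discarded entirely, whatever information it depends on. The use of Cohen reals as points goes back to \cite[Theorem~22]{Mi79} and to work on $Q$-sets by Fleissner and Miller \cite{FM80} and Brendle \cite{Br16}. Second, the level at which an iterand reveals information is allowed to depend on the point. This gives direct control over limit levels.

Sections 2--4 fix notation and recall the rank argument. Section 5 defines the forcing, and Section 6 proves the preservation theorem (Theorem~\ref{th:switch}). Section 7 contains the applications. The first answers (Q1) negatively and (Q2) positively.

\begin{theorem*}
Assume GCH and let $\mu$ be an uncountable cardinal. In a c.c.c.\ extension, $\cc=\mu^+$ and for all $2\le\alpha<\omega_1$ and all uncountable $\kappa<\cc$ there is a $Q_\alpha$-set of size $\kappa$.
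\end{theorem*}

No other sizes are possible, since a $Q_\alpha$-set $X$ satisfies $2^{|X|}\le\cc$. Over $L$ the sets can be made definable, which answers (Q3).

\begin{theorem*}
In a c.c.c.\ extension of $L$, for every $2\le\alpha<\omega_1$ there is a coanalytic $Q_\alpha$-set of size $\omega_1$.
\end{theorem*}

The next theorem, with $\lambda=\omega$, answers (Q4) and (Q5) negatively.

\begin{theorem*}
Let $\lambda$ be a countable limit ordinal. In a c.c.c.\ extension of $L$, $\cc=\omega_2$, the rectangle hierarchy on the plane has length exactly $\lambda$, and there is a $Q_\lambda$-set of size $\omega_1$ but no $Q_\beta$-set for any $\beta<\lambda$.
\end{theorem*}

The last application answers (Q6).

\begin{theorem*}
It is consistent that $\cc=\omega_3$, the hierarchy over rectangles in $\mathbb R^2$ has length $2$, and the hierarchy over cubes in $\mathbb R^3$ has length $3$.
\end{theorem*}

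\section{Preliminaries and notation}

\subsection{Topology}
A \emph{real} is an element of $\baire$. As this space is homeomorphic to $G_\delta$ subsets of ${}^\omega2$ and of $\mathbb R$, our examples can be moved to either of them. The \emph{basic sets} are the empty set and the cylinders $[s]=\{x\in\baire: s\subseteq x\}$ for $s\in{}^{<\omega}\omega$. Finite tuples of reals are identified with reals by interleaving.

\subsection{Trees}
For each countable limit ordinal $\lambda$ fix a strictly increasing cofinal sequence $\langle\lambda[k]:k<\omega\rangle$ with $\lambda[0]\ge2$. For successors put $(\beta+1)[k]=\beta$. Define well-founded trees by $T_0=\{\emptyset\}$ and
\[
T_\alpha=\{\emptyset\}\cup\{\langle k\rangle\conc\eta: k<\omega,\ \eta\in T_{\alpha[k]}\}.
\]
The root of $T_\alpha$ has rank $\alpha$. If a node $\eta$ has rank $\beta>0$, then its successor $\eta\conc k$ has rank $\beta[k]$. Nodes of rank $0$ are \emph{leaves}, and only nodes of rank $1$ have leaves as successors. The nodes $\langle k\rangle$ are called \emph{top nodes}.

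\subsection{Forcing}
Smaller conditions are stronger, and $p\comp q$ means that $p$ and $q$ are compatible. A set of conditions is \emph{predense} if every condition is compatible with one of its members. By a \emph{countable model} we mean a countable elementary submodel of a sufficiently large $H_\chi$. Any countable set that belongs to such a model is a subset of it.

\section{Borel sets}

Let $\bPi^0_0$ be the class of basic sets. For $1\le\alpha<\omega_1$, the class $\bS^0_\alpha$ consists of the countable unions of sets from $\bigcup_{\beta<\alpha}\bPi^0_\beta$, and $\bPi^0_\alpha$ consists of their complements. The corresponding classes on a subspace are obtained by taking traces.

\subsection{Order}
The order $\ord(X)$ of $X\subseteq\baire$ is the least $\alpha\geq1$ such that every Borel subset of $X$ is $\bS^0_\alpha$ in $X$, and is $\omega_1$ if there is no such countable ordinal. Passing to a subspace cannot increase the order. An uncountable $X$ is thus a $Q_\alpha$-set exactly when $\alpha$ is least such that all subsets of $X$ are $\bS^0_\alpha$ in $X$.

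\begin{lemma}\label{lem:sum}
Let $\alpha$ be a countable limit ordinal, and for each $n$ let $X_n$ be a $Q_{\alpha[n]+1}$-set of size $\kappa$. Then $X=\{\langle n\rangle\conc x: n<\omega,\ x\in X_n\}$ is a $Q_\alpha$-set of size $\kappa$. It is coanalytic if all the $X_n$ are.
\end{lemma}

\begin{proof}
The space $X$ is a countable union of clopen copies of the $X_n$. So each of its subsets is $\bS^0_\alpha$ in $X$, and $\ord(X)\ge\ord(X_n)$ for all $n$. The last assertion is clear.
\end{proof}

The idea of the next lemma is due to Martin and Solovay \cite{MS70}.

\begin{lemma}\label{lem:coanalytic}
If $X$ is $\bS^1_2$ and every subset of $X$ is Borel in $X$, then $X$ is coanalytic.
\end{lemma}

\begin{proof}
By Kond\^o's uniformization theorem \cite[36.14]{Ke95}, there is a function $w:X\to\baire$ whose graph is coanalytic in $\baire\times\baire$. Every function on $X$ is Borel measurable, so $w$ extends to a Borel function $\bar w:\baire\to\baire$ \cite[12.2]{Ke95}. Now $x\in X$ if and only if $(x,\bar w(x))$ lies on the graph of $w$.
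\end{proof}

\subsection{Abstract rectangles}
For an infinite cardinal $\kappa$ and $n\ge2$, define $\cR^n_\alpha(\kappa)\subseteq\mathcal P(\kappa^n)$ in the same way as $\bS^0_\alpha$, with arbitrary products $A_1\times\dots\times A_n$ in place of the basic sets. The \emph{length} of this hierarchy is the least $\alpha$ with $\cR^n_\alpha(\kappa)=\mathcal P(\kappa^n)$, provided that there is one. We use the following standard translation (cf.\ \cite{BBM74,Mi79}).

\begin{lemma}\label{lem:rect}
Let $1\le\alpha<\omega_1$.
\begin{enumerate}[label=(\alph*)]
\item A set $E\subseteq\kappa^n$ belongs to $\cR^n_\alpha(\kappa)$ if and only if there are reals $\langle w_\xi:\xi<\kappa\rangle$ and a $\bS^0_\alpha$ set $O$ with
\[
E=\{(\xi_1,\dots,\xi_n):(w_{\xi_1},\dots,w_{\xi_n})\in O\}.
\]
\item Suppose that the reals $\langle x_\eta:\eta<\kappa\rangle$ are distinct and that every subset of $X=\{x_\eta:\eta<\kappa\}$ of size less than $\kappa$ is $\bS^0_\alpha$ in $X$. Then $\cR^2_\alpha(\kappa)=\mathcal P(\kappa^2)$.
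\end{enumerate}
\end{lemma}

\begin{proof}
(a) A set in $\cR^n_\alpha(\kappa)$ is built from countably many products. Let $w_\xi$ record which of their sides contain $\xi$, and repeat the construction with the corresponding clopen sets. Conversely, the preimage of a basic set is a product.

(b) By symmetry and closure under unions, it suffices to treat sets $E\subseteq\{(\xi,\eta):\eta\le\xi\}$. Let $U\subseteq\baire\times\baire$ be a universal $\bS^0_\alpha$ set. For each $\xi$ there is a real $u_\xi$ such that, for all $\eta<\kappa$, we have $(\xi,\eta)\in E$ if and only if $(u_\xi,x_\eta)\in U$. Apply (a) with $w_\xi=(u_\xi,x_\xi)$.
\end{proof}

\section{Ranked forcing}

The material of this section is Miller's rank argument \cite[Section~7]{Mi95}, \cite[Section~4]{Ch26}, in the form in which we need it. Let $\bP$ be a c.c.c.\ forcing, and let $\rk$ assign to each condition an ordinal or the value $\infty$.

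\begin{definition}
A condition $q$ is a \emph{$\beta$-reduct} of $p$ if $q\comp p$ and every $r$ with $\rk(r)<\beta$ that is compatible with $q$ is compatible with $p$. We call $\rk$ a \emph{rank function below $\delta$} if
\begin{enumerate}[label=(\roman*)]
\item any two compatible conditions of rank $0$ have a greatest lower bound, which has rank $0$;
\item for $1\le\beta<\delta$, every condition has a $\beta$-reduct of rank at most $\beta$.
\end{enumerate}
\end{definition}

\begin{definition}
A set $S\subseteq\bP$ \emph{captures}
\begin{itemize}
\item a name $\dot w$ for a real, if for each $n$ the members of $S$ deciding $\dot w\res n$ are predense;
\item a name for a basic set, if the members of $S$ deciding it are predense;
\item a name $\dot O$ for a $\bS^0_\beta$ set, if $\Vdash\dot O=\bigcup_n\dot B_n$, where each $\dot B_n$ is a name for a $\bPi^0_{\beta_n}$ set, $\beta_n<\beta$, and $S$ captures $\dot B_n$;
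\item a name for a $\bPi^0_\beta$ set with $\beta\geq1$, if it captures the name for its complement.
\end{itemize}
\end{definition}

Every such name is captured by a countable set. This follows by induction from the c.c.c.\ and the maximal principle: let $\langle\beta_n:n<\omega\rangle$ list each ordinal below $\beta$ infinitely often, and use the empty set for unneeded terms.

\begin{theorem}\label{th:ranked}
Let $\rk$ be a rank function below $\delta$. Suppose that the conditions of rank $0$ capture a name $\dot w$ for a real and a name $\dot B$ for a $\bPi^0_\beta$ set, and that $p\Vdash\dot w\in\dot B$.
\begin{enumerate}[label=(\alph*)]
\item If $1\le\beta\le\delta$, then every $\beta$-reduct of $p$ forces $\dot w\in\dot B$.
\item If $\beta<\delta$, then some $q\comp p$ with $\rk(q)\le\beta$ forces $\dot w\in\dot B$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove both parts by induction on $\beta$. Let $\beta=0$. Strengthen $p$ so that it extends a condition of rank $0$ deciding $\dot B$, necessarily as a cylinder $[s]$. Strengthen it again so that it extends a condition of rank $0$ deciding $\dot w\res|s|$, necessarily as $s$. The greatest lower bound of these two conditions witnesses (b).

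Let $\beta\ge1$, and write the complement of $\dot B$ as $\bigcup_n\dot B_n$ with captured names $\dot B_n$ of classes $\bPi^0_{\beta_n}$, $\beta_n<\beta$. Suppose that a $\beta$-reduct $q$ of $p$ does not force $\dot w\in\dot B$. Then some $q'\le q$ forces $\dot w\in\dot B_n$ for some $n$. By induction, some $r\comp q'$ of rank at most $\beta_n$ forces the same. Since $r\comp q$, we get $r\comp p$, which is impossible. This proves (a), and (b) follows from (a) and (ii).
\end{proof}

\section{$\alpha$-forcing with generic points}

A condition in Miller's $\alpha$-forcing assigns basic sets to finitely many leaves of $T_\alpha$, and makes finitely many promises that a point will lie in the set coded at a node. We define a whole iteration of such forcings at once, as a family of finite sets.

\begin{definition}
A \emph{system} consists of
\begin{itemize}
\item a set $Z$ of ordinals, the \emph{free points}, and a set $F$ of reals, the \emph{fixed points};
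\item an ordinal $\theta$, whose elements are the \emph{coordinates};
\item for each coordinate $\gamma$, an ordinal $2\le\alpha_\gamma<\omega_1$;
\item for each coordinate $\gamma$ and point $z$, a number $h_\gamma(z)<\omega$ and a countable set $D_\gamma(z)\subseteq\bP_\gamma$.
\end{itemize}
The forcing $\bP_\gamma$, defined below, depends only on the data at coordinates less than $\gamma$. Unless we say otherwise, $F=\emptyset$, $h_\gamma(z)=0$ and $D_\gamma(z)=\emptyset$.
\end{definition}

\begin{definition}
There are three kinds of \emph{atoms}:
\begin{itemize}
\item \emph{stems} $\st(z,t)$, where $z$ is a free point and $t\in{}^{<\omega}\omega$;
\item \emph{values} $\val(\gamma,\eta\conc k,C)$, where $\eta\conc k$ is a leaf of $T_{\alpha_\gamma}$, and either $C=\emptyset$ or $C=[s]$ with $|s|>k$;
\item \emph{promises} $\pr(\gamma,\eta,z)$, where $\eta\in T_{\alpha_\gamma}$ is neither the root nor a leaf, and $z$ is any point.
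\end{itemize}
A \emph{conflict} is a set of atoms of one of the following forms:
\begin{enumerate}[label=(C\arabic*)]
\item two incomparable stems of the same point, or two different values of the same leaf at the same coordinate;
\item two promises $\pr(\gamma,\eta,z)$ and $\pr(\gamma,\eta\conc k,z)$;
\item a promise $\pr(\gamma,\eta,z)$ and a value $\val(\gamma,\eta\conc k,[s])$, where either $z$ is fixed and $s\subseteq z$, or $z$ is free and the conflict also contains a stem $\st(z,t)$ with $s\subseteq t$.
\end{enumerate}
\end{definition}

\begin{definition}
For $\gamma\le\theta$, a \emph{condition} in $\bP_\gamma$ is a finite set $p$ of atoms with coordinates below $\gamma$ that includes no conflict and has the following property. For each \emph{top promise} $\pr(\zeta,\langle k\rangle,z)\in p$, we have $k\ge h_\zeta(z)$ and $d\subseteq p$ for some $d\in D_\zeta(z)$. Such a $d$ is a \emph{witness} for the promise. Conditions are ordered by reverse inclusion, and $\bP=\bP_\theta$.
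\end{definition}

Carrying the witnesses inside the condition serves the same purpose as immaculacy in \cite[Section~6]{Ch26}. It has a consequence that we use constantly: \emph{two conditions are compatible if and only if their union includes no conflict}, and in that case the union is their greatest lower bound.

A node is \emph{unused} in $p$ at $\gamma$ if no atom of $p$ with coordinate $\gamma$ mentions that node or an extension of it. All but finitely many successors of any node are unused.

\begin{lemma}\label{lem:extend}
A condition $p$ remains a condition when any one of the following atoms is added.
\begin{enumerate}[label=(\alph*)]
\item $\val(\gamma,\nu,\emptyset)$, where the leaf $\nu$ has no value in $p$ at $\gamma$.
\item $\st(z,t\conc m)$ for all but finitely many $m$, where $t$ is the longest stem of $z$ in $p$, or $t=\emptyset$ if there is none.
\item $\pr(\gamma,\nu,z)$, where $\nu$ is an unused successor of a node $\eta\neq\emptyset$ of rank at least $2$, and $\pr(\gamma,\eta,z)\notin p$.
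\item $\pr(\gamma,\langle k\rangle,z)$, where $\langle k\rangle$ is unused, $k\ge h_\gamma(z)$, and $p$ includes a member of $D_\gamma(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (b), a new conflict would have to use the value $[t\conc m]$, and $p$ has only finitely many values. In the other cases no conflict can contain the new atom.
\end{proof}

\subsection{The chain condition}

\begin{lemma}
$\bP$ is c.c.c.
\end{lemma}

\begin{proof}
Thin out an uncountable set of conditions so that their sets of coordinates form a $\Delta$-system, and so do their sets of points. Only countably many atoms mention nothing outside the two roots, so we may assume that all the conditions contain the same such atoms.

Let $p$ and $q$ be two of the conditions, and suppose that $p\cup q$ includes a conflict. This conflict contains an atom, say from $p$, that mentions every coordinate and point involved in it. An atom of the conflict that belongs to $q$ then mentions only members of the roots, so it belongs to $p$ as well. Thus the conflict lies within $p$, a contradiction.
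\end{proof}

\subsection{The generic codes}

Let $G$ be $\bP$-generic. For a free point $z$, let $x_z$ be the union of its stems in $\bigcup G$. For a fixed point $z$, let $x_z=z$. By Lemma~\ref{lem:extend}(b), the $x_z$ are pairwise distinct reals. The conditions of the form $\{\st(z,t)\}$ capture the canonical name $\dot x_z$ of a free point.

By Lemma~\ref{lem:extend}(a), each leaf $\nu$ of $T_{\alpha_\gamma}$ receives a value $G^\gamma_\nu$. For the remaining nodes $\eta\ne\emptyset$ put
\[
G^\gamma_\eta=\baire\setminus\bigcup_{k<\omega}G^\gamma_{\eta\conc k},\qquad\text{and let}\qquad O_\gamma=\bigcup_{k<\omega}G^\gamma_{\langle k\rangle}.
\]
If $\eta$ has rank $\beta$, then $G^\gamma_\eta$ is $\bPi^0_\beta$. Hence $O_\gamma$ is $\bS^0_{\alpha_\gamma}$.

\begin{theorem}\label{th:code}
For every coordinate $\gamma$ and point $z$, we have $x_z\in O_\gamma$ if and only if $D_\gamma(z)\cap G\ne\emptyset$.
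\end{theorem}

\begin{proof}
We first show, by induction on the rank of a node $\eta$ that is neither the root nor a leaf, that
\[
x_z\in G^\gamma_\eta\iff\pr(\gamma,\eta,z)\in\textstyle\bigcup G.
\]
Suppose that the promise belongs to $\bigcup G$. Then $x_z$ lies in no $G^\gamma_{\eta\conc k}$, by (C3) if $\eta$ has rank $1$, and by (C2) and the induction hypothesis otherwise.

For the converse, it suffices to extend any condition $p$ that does not contain the promise to one forcing $x_z\in G^\gamma_{\eta\conc k}$ for some $k$. If $\eta$ has rank at least $2$, use Lemma~\ref{lem:extend}(c) and the induction hypothesis. If $\eta$ has rank $1$, take an unused successor $\eta\conc k$. Choose a sequence $s$ that is longer than $k$ and than all stems in $p$, and is not an initial segment of any fixed point of $p$ other than $z$. If $z$ is fixed, choose it with $s\subseteq z$. If $z$ is free, obtain it by repeated use of Lemma~\ref{lem:extend}(b), adding it as a stem of $z$. We may then add $\val(\gamma,\eta\conc k,[s])$ without creating a conflict.

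So $x_z\in O_\gamma$ if and only if $\bigcup G$ contains a top promise about $z$ at $\gamma$. If it does, the witness belongs to $D_\gamma(z)\cap G$. If some $d\in D_\gamma(z)$ belongs to $G$, then by Lemma~\ref{lem:extend}(d) the conditions containing such a promise are dense below $d$.
\end{proof}

\section{Ranking the iteration}

Fix a system. A locus specifies the coordinates and points that conditions of low rank may mention. It also specifies the pairs at which witnesses may lead out of this region, and at these pairs the top promises must have high rank.

\begin{definition}
Let $H=(\Gamma,Y,K)$, where $\Gamma$ is a set of coordinates, $Y\supseteq F$ is a set of points, and $K\subseteq\Gamma\times Y$. The pairs in $K$ are called \emph{critical}. An atom is \emph{on $H$} if its coordinate, if any, lies in $\Gamma$, and its point, if any, lies in $Y$.

If some atom of $p$ is not on $H$, let $\rk_H(p)=\infty$. Otherwise let $\rk_H(p)$ be the largest rank of a node $\eta$ such that $\pr(\gamma,\eta,z)\in p$ for some critical pair $(\gamma,z)$, or $0$ if there is no such node.

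For $1\le\delta<\omega_1$, we call $H$ a \emph{locus of depth $\delta$} if the following hold for all $(\gamma,z)\in\Gamma\times Y$.
\begin{enumerate}[label=(L\arabic*)]
\item If $(\gamma,z)$ is not critical, then $\rk_H(d)=0$ for all $d\in D_\gamma(z)$.
\item If $(\gamma,z)$ is critical, then $\alpha_\gamma[k]\ge\delta$ for all $k\ge h_\gamma(z)$.
\end{enumerate}
\end{definition}

Promises are never made at leaves, so a condition of rank $0$ contains no promise at a critical pair. Nothing at all is required of pairs outside $\Gamma\times Y$.

\begin{theorem}\label{th:rank}
If $H$ is a locus of depth $\delta$, then $\rk_H$ is a rank function below $\delta$. Moreover, every condition has a $\delta$-reduct each of whose points either lies in $Y$ or occurs in a member of $D_\gamma(z)$ for some critical pair $(\gamma,z)$.
\end{theorem}

\begin{proof}
The union of two compatible conditions of rank $0$ has rank $0$. Now fix $1\le\beta\le\delta$ and $p\in\bP$. A $\beta$-reduct of an extension of $p$ is also a $\beta$-reduct of $p$, so we are free to strengthen $p$. We do so in three rounds, using Lemma~\ref{lem:extend}.
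\begin{enumerate}
\item Suppose that $\pr(\gamma,\eta,z)\in p$, that the rank of $\eta$ is a limit ordinal greater than $\beta$, and that $\nu$ is a successor of $\eta$ of rank less than $\beta$. Add $\pr(\gamma,\nu',z)$ for an unused successor $\nu'$ of $\nu$. This is possible because $\nu$ has rank at least $2$ and $\pr(\gamma,\nu,z)$ is absent by (C2). There are only finitely many instances, and the new promises create no further ones.
\item Choose $m\geq 1$ at least as large as the length of every stem in $p$, and of every $s$ such that $[s]$ is a value in $p$. Give each free point of $p$ a stem of length $m$.
\item For each $\pr(\gamma,\eta,z)\in p$ with $\eta$ of rank $1$, give the value $\emptyset$ to those leaves $\eta\conc k$, $k<m$, that have no value at $\gamma$ yet.
\end{enumerate}

Let $q_0$ consist of the atoms of $p$ that are on $H$, except for the promises at critical pairs whose node has rank greater than $\beta$. Obtain $q\subseteq p$ by adding to $q_0$ a witness for each top promise of $q_0$ at a critical pair. By (L1), the witnesses in $p$ of the other top promises of $q_0$ are already subsets of $q_0$. Since witnesses are themselves conditions, $q$ is a condition. Its points are as described in the theorem. If $\beta<\delta$, then by (L2) there is no top promise of $q_0$ at a critical pair, so $q=q_0$ and $\rk_H(q)\le\beta$.

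It remains to show that $q$ is a $\beta$-reduct of $p$. Let $r\comp q$ with $\rk_H(r)<\beta$, and suppose that $p\cup r$ includes a conflict. This conflict is included neither in $p$ nor in $q_0\cup r$. All atoms of $r$ are on $H$. We go through the three kinds of conflict.

\emph{(C1).} One of the two atoms is in $r$, so both are on $H$. All stems and values of $p$ that are on $H$ belong to $q_0$. Hence the conflict lies in $q_0\cup r$, a contradiction.

\emph{(C2).} One of the two promises is in $r$, so both are on $H$. The other one is in $p\setminus q_0$, so it is $\pr(\gamma,\eta,z)$ with $(\gamma,z)$ critical and $\eta$ of rank greater than $\beta$. The promise in $r$ is then $\pr(\gamma,\nu,z)$ with $\nu$ of rank less than $\beta$. Thus $\nu$ is a successor of $\eta$, and the rank of $\eta$ is a limit ordinal. By round (1), $q_0$ contains $\pr(\gamma,\nu',z)$ for a successor $\nu'$ of $\nu$. This contradicts $r\comp q$.

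\emph{(C3).} The conflict consists of $\pr(\gamma,\eta,z)$, $\val(\gamma,\eta\conc k,[s])$ and, if $z$ is free, a stem $\st(z,t)$ with $s\subseteq t$. The node $\eta$ has rank $1\le\beta$. There are three cases.
\begin{itemize}
\item $\gamma\in\Gamma$ and $z\in Y$. Each atom of the conflict that belongs to $p$ belongs to $q_0$, a contradiction.
\item $\gamma\notin\Gamma$. The promise and the value belong to $p$. So $z$ is free, the stem belongs to $r$, and $z\in Y$. By round (2), $q_0$ contains a stem $\st(z,t')$ with $|t'|=m\ge|s|$. As $t$ and $t'$ are comparable, $s\subseteq t'$. This gives a conflict within $p$.
\item $\gamma\in\Gamma$ and $z\notin Y$. Then $z$ is free, and the promise and the stem belong to $p$. Hence $k<|s|\le|t|\le m$. By round (3), the leaf $\eta\conc k$ has a value at $\gamma$ in $p$, and so in $q_0$. Since $r\comp q$, that value is $[s]$. Again the conflict lies within $p$.\qedhere
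\end{itemize}
\end{proof}

The following preservation theorem is the only consequence of the rank functions that we need. Its proof is the switching argument of \cite{Mi79} and \cite[Section~5.2]{Ch26}, with the first digit of a free point as the bit to be switched.

\begin{theorem}\label{th:switch}
Let $H=(\Gamma,Y,K)$ be a locus of depth $\delta$ whose conditions of rank $0$ capture the names $\dot w$ and $\dot O$. Let $p\in\bP$, and let $z'\notin Y$ be a free point that does not occur as a point in $p$. Assume that either
\begin{enumerate}[label=(\alph*)]
\item $\dot O$ is captured as a name for a $\bS^0_\delta$ set, or
\item $\dot O$ is captured as a name for a $\bS^0_{\delta+1}$ set, and $z'$ does not occur as a point in any member of $D_\gamma(z)$ with $(\gamma,z)\in K$.
\end{enumerate}
Then $p$ does not force that $\ \dot w\in\dot O\iff\dot x_{z'}(0)=0$.
\end{theorem}

\begin{proof}
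Suppose that it does, and write $\dot O=\bigcup_n\dot B_n$ with captured names $\dot B_n$ of classes $\bPi^0_{\beta_n}$. The condition $p\cup\{\st(z',\langle0\rangle)\}$ forces $\dot w\in\dot O$, so it has an extension $p_1$ forcing $\dot w\in\dot B_n$ for some $n$.

We claim that some $q\comp p_1$ forces $\dot w\in\dot B_n$ and does not contain the point $z'$. If $\beta_n<\delta$, Theorem~\ref{th:ranked}(b) gives such a $q$ with all atoms on $H$. If $\beta_n=\delta$, we are in case (b), and by Theorem~\ref{th:ranked}(a) the $\delta$-reduct of $p_1$ from Theorem~\ref{th:rank} will do.

Now $p\cup q$ is a condition in which the point $z'$ does not occur. So $p\cup q\cup\{\st(z',\langle1\rangle)\}$ is a condition. It extends $p$ and forces both $\dot w\in\dot O$ and $\dot x_{z'}(0)=1$, a contradiction.
\end{proof}

\section{Applications}

By the c.c.c., every subset of a ground model set $Z'\subseteq Z$ in $V[G]$ has the form $\{z\in Z':D(z)\cap G\ne\emptyset\}$, where $D\in V$ assigns a countable set of conditions to each $z\in Z'$. We call such a $D$ a \emph{nice name}. By Theorem~\ref{th:code}, putting $D_\gamma=D$ makes the corresponding set of reals $\bS^0_{\alpha_\gamma}$ in $\{x_z:z\in Z\}$.

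In each system below there are only $\theta$ many candidates for the relevant nice names, and each of them involves boundedly many coordinates. We list the candidates in advance, each cofinally often. At stage $\gamma$ we use the listed candidate if it is permitted there, and the empty name otherwise. In this way all the relevant nice names are used.

\subsection{Setting the order of many spaces of the same size}

\begin{theorem}\label{th:sizes}
Let $\mu$ be an uncountable cardinal. There is a c.c.c.\ extension in which $\cc=(2^\mu)^V$ and the following hold.
\begin{enumerate}[label=(\alph*)]
\item For each successor ordinal $2\le\alpha<\omega_1$ there is a set $X_\alpha$ of size $\mu$ all of whose uncountable subsets are $Q_\alpha$-sets.
\item For all $2\le\alpha<\omega_1$ and all uncountable $\kappa\le\mu$ there is a $Q_\alpha$-set of size $\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
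Let $Z=\mu$ and $\theta=2^\mu$, so that $\theta^\mu=\theta$ and $\theta$ has cofinality greater than $\mu$. Choose pairwise disjoint sets $Z_\alpha\subseteq Z$ of size $\mu$, for the successor ordinals $2\le\alpha<\omega_1$. Each $\alpha_\gamma$ will be such an ordinal, and $D_\gamma(z)=\emptyset$ unless $z\in Z_{\alpha_\gamma}$. By bookkeeping, every nice name for a subset of $Z_\alpha$ occurs as $D_\gamma$ for some $\gamma$ with $\alpha_\gamma=\alpha$.

In the extension, every subset of $X_\alpha=\{x_z:z\in Z_\alpha\}$ is $\bS^0_\alpha$ in $X_\alpha$. In particular $\cc\ge2^\mu\geq\theta$, and counting names gives $\cc\le\theta$. Part (b) follows from (a) and Lemma~\ref{lem:sum}.

For the lower bound in (a), let $\alpha=\delta+1$. Suppose that $p$ forces that $\dot U\subseteq Z_\alpha$ is uncountable and that every subset of $\{x_z:z\in\dot U\}$ is relatively $\bS^0_\delta$. For $\xi<\omega_1$ choose distinct points $z_\xi\in Z_\alpha$ and conditions $p_\xi\le p$ with $p_\xi\Vdash z_\xi\in\dot U$. Choose also distinct free points $z'_\xi$ such that $z'_\xi$ differs from $z_\xi$ and does not occur in $p_\xi$. By the maximal principle there is a name $\dot O$ for a $\bS^0_\delta$ set such that, for every $\xi$,
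\[
p_\xi\Vdash\ \dot x_{z_\xi}\in\dot O\iff\dot x_{z'_\xi}(0)=0.
\]

Let $M$ be a countable model containing the system, $\delta$, and a countable set capturing $\dot O$. Fix $\xi$ such that neither $z^*=z_\xi$ nor $z'=z'_\xi$ belongs to $M$, and put
\[
\Gamma=M\cap\theta,\qquad Y=(M\cap Z)\cup\{z^*\},\qquad K=\{(\gamma,z^*):\gamma\in\Gamma,\ \alpha_\gamma=\alpha\}.
\]
All conditions in $M$ have rank $0$. If $(\gamma,z)\in\Gamma\times Y$ is not critical, then either $z\in M$ and $D_\gamma(z)\subseteq M$, or $z=z^*$ and $D_\gamma(z)=\emptyset$. So (L1) holds. The top nodes of $T_\alpha$ have rank $\delta$, so (L2) holds too.

We thus have a locus of depth $\delta$. Its conditions of rank $0$ capture $\dot x_{z^*}$ and $\dot O$, and $z'\notin Y$. This contradicts Theorem~\ref{th:switch}(a), applied to $p_\xi$.
\end{proof}

\subsection{Coanalytic sets of every order}

To make the sets $X_\alpha$ definable, we code all their points into one real, in the style of almost disjoint coding \cite{JS70}. A code of bounded Borel complexity would prevent us from discarding promises about these points. We therefore arrange that decoding the point $x_\xi$ takes more than $\xi$ steps.

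\begin{theorem}\label{th:coanalytic}
Assume $V=L$. There is a c.c.c.\ extension in which $\cc=\omega_2$ and for every $2\le\alpha<\omega_1$ there is a coanalytic $Q_\alpha$-set of size $\omega_1$. In particular, there are coanalytic sets of all orders $1\le\alpha\le\omega_1$.
\end{theorem}

\begin{proof}
Take the sequences $\langle\lambda[k]:k<\omega\rangle$ to be $<_L$-least. Let $Z=\omega_1$ and $\theta=\omega_2$, and let $Z_\alpha$ be the image of $\{\alpha\}\times\omega_1$ under G\"odel's pairing function. The fixed points are the reals $c_{\zeta,j}$ for $\zeta<\omega_1$ and $j<\omega$, where $c_{\zeta,j}$ is the $(\omega\cdot\zeta+j)$-th real in the order $<_L$. Fix recursive enumerations $\langle s_j:j<\omega\rangle$ of ${}^{<\omega}\omega$ and $\langle(\nu_j,C_j):j<\omega\rangle$ of all pairs consisting of a finite sequence and a basic set. There are three groups of coordinates.
\begin{itemize}
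\item For $\zeta<\omega_1$, let $\alpha_\zeta=\zeta+2$ and $D_\zeta(c_{0,j})=\{\{\st(\zeta,s_j)\}\}$.
\item Let $\alpha_{\omega_1}=2$, and let $D_{\omega_1}(c_{\zeta,j})=\{\{\val(\zeta,\nu_j,C_j)\}\}$ whenever this value is an atom.
\item Treat the coordinates above $\omega_1$ as in Theorem~\ref{th:sizes}, with $\mu=\omega_1$.
\end{itemize}

As before, $\cc=\omega_2$ in the extension, and every subset of $X_\alpha$ is $\bS^0_\alpha$ in $X_\alpha$. For the lower bound repeat the previous argument, with the larger locus
\begin{gather*}
\Gamma=(M\cap\theta)\cup(\omega_1+1),\qquad Y=(M\cap Z)\cup\{z^*\}\cup F,\\
K=\{(\gamma,z^*):\gamma\in M,\ \omega_1<\gamma<\theta,\ \alpha_\gamma=\alpha\}\cup\{(\zeta,c_{0,j}):\zeta\in\omega_1\setminus M,\ j<\omega\}.
\end{gather*}
No critical pair has both entries in $M$, so conditions in $M$ still have rank $0$. If $\zeta\in\omega_1\setminus M$, then $\zeta>\delta$, and the top nodes at $\zeta$ have rank $\zeta+1$. This gives (L2) for the new critical pairs. For (L1), let $(\gamma,z)\in\Gamma\times Y$ be a non-critical pair with $D_\gamma(z)\ne\emptyset$. If $\gamma=\omega_1$, the only member of $D_\gamma(z)$ consists of one value at a coordinate in $\Gamma$, so it has rank $0$. Otherwise both $\gamma$ and $z$ lie in $M$, and $D_\gamma(z)\subseteq M$. Hence the argument goes through, and $X_\alpha$ is a $Q_\alpha$-set.

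Let $a$ be a real coding the values of the leaves at coordinate $\omega_1$, so that $a$ is a code for $O_{\omega_1}$. By Theorem~\ref{th:code},
\[
\val(\zeta,\nu_j,C_j)\in\textstyle\bigcup G\iff c_{\zeta,j}\in O_{\omega_1},\qquad\qquad s_j\subseteq x_\zeta\iff c_{0,j}\in O_\zeta.
\]
The first equivalence recovers a code for $O_\zeta$ from $a$ and $\zeta$, and the second then recovers $x_\zeta$. The maps $(\zeta,j)\mapsto c_{\zeta,j}$ and $\zeta\mapsto T_{\zeta+2}$ are $\Sigma_1$-definable over the hereditarily countable sets, as is the evaluation of Borel codes. So $X_\alpha$ is $\Sigma_1$-definable there from $a$ and $\alpha$. Sets of reals with such a definition are $\bS^1_2$ \cite[Lemma~25.25]{Je03}, and Lemma~\ref{lem:coanalytic} shows that $X_\alpha$ is coanalytic.

Limit orders are obtained from Lemma~\ref{lem:sum}. A singleton has order $1$, and $\baire$ has order $\omega_1$.
\end{proof}

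\subsection{Limit lengths}

The remaining two models use systems of the same shape. Let $\kappa>\omega_1$ be regular with $2^{<\kappa}=\kappa$, and let $2\le\alpha<\omega_1$. Take $Z=\theta=\kappa$ and $\alpha_\gamma=\alpha$ for all $\gamma$. Write $\supp(p)$ for the set of ordinals that occur in $p$ as a coordinate or as a point. We require that
\begin{itemize}
\item $D_\gamma(z)=\emptyset$ for $z\ge\gamma$, and $\supp(d)\subseteq\gamma$ for all $d\in D_\gamma(z)$;
\item every nice name for a subset of an ordinal below $\kappa$ occurs as some $D_\gamma$.
\end{itemize}
We call this a \emph{$(\kappa,\alpha)$-system}. The numbers $h_\gamma(z)$ may be chosen arbitrarily during the recursion.

\begin{lemma}\label{lem:upper}
In the extension by a $(\kappa,\alpha)$-system we have $\cc=2^{<\kappa}=\kappa$. Every subset of $X=\{x_z:z<\kappa\}$ of size less than $\kappa$ is $\bS^0_\alpha$ in $X$, and $\cR^2_\alpha(\kappa)=\mathcal P(\kappa^2)$.
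\end{lemma}

\begin{proof}
The forcing is c.c.c., has size $\kappa$ and adds $\kappa$ distinct reals, which gives the cardinal arithmetic. The rest follows from Theorem~\ref{th:code} and Lemma~\ref{lem:rect}(b).
\end{proof}

Call $N\subseteq\kappa$ \emph{closed} if $\supp(d)\subseteq N$ whenever $\gamma,z\in N$ and $d\in D_\gamma(z)$. Every ordinal is closed, and so are intersections and increasing unions of closed sets. A countable set $N$ has a countable closure $\cl(N)$. Whether a subset of $\gamma$ is closed depends only on the data below $\gamma$.

When $\alpha$ is a limit ordinal, the top nodes have ranks cofinal in $\alpha$, and some of these ranks are low. We use the numbers $h_\gamma(z)$ to ensure that, on the points that matter, only finitely many coordinates of a countable model can use the low ones.

\begin{theorem}\label{th:limit}
Assume that $2^{\omega_1}=\omega_2$, and that there are functions $g_\gamma:\omega_1\to\omega$, for $\gamma<\omega_2$, any two of which agree on only a countable set. Let $\lambda$ be a countable limit ordinal. Then there is a c.c.c.\ extension in which $\cc=2^{\omega_1}=\omega_2$ and the following hold.
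\begin{enumerate}[label=(\alph*)]
\item There is a $Q_\lambda$-set of size $\omega_1$, but no $Q_\beta$-set for any $\beta<\lambda$.
\item The rectangle hierarchy on $\omega_2\times\omega_2$ has length exactly $\lambda$.
\end{enumerate}
\end{theorem}

The hypothesis holds in $L$. There we have a Kurepa tree \cite[Chapter~27]{Je03}, and we can let $g_\gamma(\xi)$ be the position of the $\gamma$-th branch in an enumeration of the $\xi$-th level.

\begin{proof}
Let $\langle\sigma_\varepsilon:\varepsilon<\omega_2\rangle$ list all functions from $\omega_1$ to the countable subsets of $\omega_2$. We construct an $(\omega_2,\lambda)$-system. At stage $\gamma$, choose a continuous nondecreasing sequence $\langle N^\gamma_\xi:\xi<\omega_1\rangle$ of countable closed sets with $N^\gamma_0=\emptyset$ and with union $\gamma$, such that
\[
\sigma_\varepsilon(\xi)\cap\gamma\subseteq N^\gamma_{\xi+1}\quad\text{for all }\varepsilon\in N^\gamma_\xi.
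\]
For $z\in N^\gamma_{\xi+1}\setminus N^\gamma_\xi$, put $h_\gamma(z)=g_\gamma(\xi)$. We show that the extension satisfies the following.
\begin{itemize}
\item[$(*)$] For all reals $\langle w_\xi:\xi<\omega_1\rangle$ and all $1\le\delta<\lambda$, some subset of $\omega_1$ is not of the form $\{\xi:w_\xi\in O\}$ with $O\in\bS^0_\delta$.
\end{itemize}

This suffices. By $(*)$ there is no $Q_\beta$-set with $\beta<\lambda$, so by Lemma~\ref{lem:upper} each subset of $X$ of size $\omega_1$ is a $Q_\lambda$-set. For (b), take $E\subseteq\omega_2\times\omega_1$ having every subset of $\omega_1$ as a section. By $(*)$ and Lemma~\ref{lem:rect}(a), $E\notin\cR^2_\delta(\omega_2)$ for $\delta<\lambda$. The upper bound is in Lemma~\ref{lem:upper}.

Suppose then that $p$ forces $(*)$ to fail for $\langle\dot w_\xi:\xi<\omega_1\rangle$ and $\delta$. Fix $n$ with $\lambda[n]\ge\delta$. Let $S_\xi$ be a countable set capturing $\dot w_\xi$, and let $\sigma(\xi)$ be the union of the supports of its members. Say $\sigma=\sigma_\varepsilon$. Choose $\zeta_0<\omega_2$ above $\varepsilon$, $\supp(p)$ and all the sets $\sigma(\xi)$. Given $\zeta_i$ with $i\le n$, choose a name $\dot O_i$ for a $\bS^0_\delta$ set such that
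\begin{equation}\label{eq:limit}
p\Vdash\forall\xi<\omega_1\ \big(\dot w_\xi\in\dot O_i\iff\dot x_{\zeta_i+\xi}(0)=0\big).
\end{equation}
Let $S'_i$ be a countable set capturing $\dot O_i$, and choose $\zeta_{i+1}>\zeta_i$ below $\omega_2$ and above the supports of its members.

Let $M$ be a countable model containing all these objects, the system, and the sequences used in its construction. Put $\rho=M\cap\omega_1$. For distinct $\gamma,\gamma'\in M\cap\omega_2$, the set on which $g_\gamma$ and $g_{\gamma'}$ agree is a subset of $M$, so $g_\gamma(\rho)\ne g_{\gamma'}(\rho)$. Hence at most $n$ ordinals $\gamma\in M\cap\omega_2$ satisfy $g_\gamma(\rho)<n$. We can therefore fix $i\le n$ such that
\begin{equation}\label{eq:gap}
g_\gamma(\rho)\ge n\quad\text{for all }\gamma\in M\cap[\zeta_i,\zeta_{i+1}).
\end{equation}
The sets $M'=M\cap\zeta_{i+1}$ and $N=\cl((M\cap\zeta_i)\cup\sigma(\rho))$ are closed, and $N\subseteq\zeta_i$. Define
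\[
\Gamma=Y=M'\cup N,\qquad K=(M'\setminus\zeta_i)\times(N\setminus M).
\]
A condition has rank $0$ if its support is included in $M'$, and also if it is included in $N$. In particular, this applies to all members of $S_\rho$ and $S'_i$. We check that we have a locus of depth $\delta$.

For (L1), let $(\gamma,z)\in\Gamma\times Y$ be non-critical with $D_\gamma(z)\ne\emptyset$, so that $z<\gamma$. If $\gamma<\zeta_i$, then $\gamma$ and $z$ both lie in $N$. If $\gamma\ge\zeta_i$, then both lie in $M'$, since the pair is not critical. Either way, the members of $D_\gamma(z)$ have rank $0$ by closure.

For (L2), let $(\gamma,z)\in K$. By elementarity and continuity, $N^\gamma_\rho=M\cap\gamma$. This set contains $\varepsilon$, so $\sigma(\rho)\subseteq N^\gamma_{\rho+1}$. It also includes $M\cap\zeta_i$. As $N^\gamma_{\rho+1}$ is closed, we get $N\subseteq N^\gamma_{\rho+1}$, and therefore $z\in N^\gamma_{\rho+1}\setminus N^\gamma_\rho$. By \eqref{eq:gap}, $h_\gamma(z)=g_\gamma(\rho)\ge n$. So $\lambda[k]\ge\delta$ for all $k\ge h_\gamma(z)$.

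Finally, consider the point $z'=\zeta_i+\rho$. It is not in $M$, because $\zeta_i\in M$ and $\rho\notin M$. It is not in $N$ or in $\supp(p)$, because these are subsets of $\zeta_i$. So \eqref{eq:limit} with $\xi=\rho$ contradicts Theorem~\ref{th:switch}(a).
\end{proof}

\subsection{Rectangles and cubes}

A witness depends on one coordinate and one point. With three independent indices, no single witness can involve all of them, and case (b) of Theorem~\ref{th:switch} gains one more level.

\begin{theorem}\label{th:cubes}
Assume $2^{\omega_2}=\omega_3$, and let $2\le\alpha<\omega_1$ be a successor ordinal. There is a c.c.c.\ extension in which $\cc=\omega_3$ and
\[
\cR^2_\alpha(\cc)=\mathcal P(\cc^2),\qquad\text{but}\qquad\cR^3_\alpha(\cc)\ne\mathcal P(\cc^3).
\]
For $\alpha=2$, the two hierarchies have lengths $2$ and $3$.
\end{theorem}

\begin{proof}
Let $\alpha=\delta+1$, and force with an $(\omega_3,\alpha)$-system. Lemma~\ref{lem:upper} gives the first equality. We show that the extension satisfies the following.
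\begin{itemize}
\item[$(**)$] For all reals $\langle w_\xi:\xi<\omega_2\rangle$, some subset of $\omega_2\times\omega_2$ is not of the form $\{(\xi,\eta):(w_\xi,w_\eta)\in O\}$ with $O\in\bS^0_\alpha$.
\end{itemize}
Since $2^{\omega_2}=\omega_3$ in the extension, some $E\subseteq\omega_2\times\omega_2\times\omega_3$ has all subsets of $\omega_2\times\omega_2$ as sections. By $(**)$ and Lemma~\ref{lem:rect}(a), we then have $E\notin\cR^3_\alpha(\omega_3)$.

Suppose that $p$ forces $(**)$ to fail for $\langle\dot w_\xi:\xi<\omega_2\rangle$. Fix an injection $\pi:(\omega_3)^3\to\omega_3$ in the ground model. For each $\zeta<\omega_3$ choose a name $\dot O_\zeta$ for a $\bS^0_{\delta+1}$ set such that
\[
p\Vdash\forall\xi,\eta<\omega_2\ \big((\dot w_\xi,\dot w_\eta)\in\dot O_\zeta\iff\dot x_{\pi(\xi,\eta,\zeta)}(0)=0\big).
\]
For $\xi<\omega_3$, let $N_\xi$ be a countable closed set including $\supp(p)$ and the supports of all members of a countable set that captures $\dot O_\xi$ and, if $\xi<\omega_2$, also $\dot w_\xi$. Let $\Phi(\xi,\eta)$ be the countable set of all entries of triples that $\pi$ maps into $\cl(N_\xi\cup N_\eta)$.

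As in Kuratowski's free set theorem, choose in turn
\begin{itemize}
\item $\zeta<\omega_3$ outside $\Phi(\xi,\eta)$ for all $\xi,\eta<\omega_2$;
\item $\eta<\omega_2$ outside $\Phi(\xi,\zeta)$ for all $\xi<\omega_1$;
\item $\xi<\omega_1$ outside $\Phi(\eta,\zeta)$.
\end{itemize}
Then $z'=\pi(\xi,\eta,\zeta)$ is not in the closure of the union of any two of the sets $N_\xi$, $N_\eta$, $N_\zeta$.

Let $\Gamma=Y=N_\xi\cup N_\eta\cup N_\zeta$, and call a pair critical if none of the three sets contains both of its entries. A condition whose support is included in one of the three sets has rank $0$. This gives (L1), and it shows that the conditions of rank $0$ capture $(\dot w_\xi,\dot w_\eta)$ and $\dot O_\zeta$. All top nodes have rank $\delta$, which gives (L2). Any pair $(\gamma,z)\in K$ lies in the union of two of the three sets, so $z'$ occurs in no member of $D_\gamma(z)$. Also $z'\notin Y$ and $z'\notin\supp(p)$. This contradicts Theorem~\ref{th:switch}(b).

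Now let $\alpha=2$. The diagonal is not a countable union of rectangles, so the rectangle hierarchy has length $2$. Viewing $\cc^3$ as $\cc^2\times\cc$, we see that each of its subsets is obtained in two steps from sets $B\times C$ with $B\subseteq\cc^2$. Every such $B\times C$ lies in $\cR^3_2(\cc)$, and hence so does any countable union of them. Thus $\cR^3_3(\cc)=\mathcal P(\cc^3)$.
\end{proof}

\begin{remark}
For $\alpha=2$, this model contains a $Q$-set of size $\omega_2$, while by $(**)$ no set of that size has a square which is a $Q$-set. The consistency of that statement was asserted by Fleissner \cite{Fl83}. See \cite{Br16} for a discussion of his argument, and for $Q$-sets whose squares are not $Q$-sets. The proof above uses neither paper.
\end{remark}

\end{document}
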